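\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bor}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\del}{\partial}
\newcommand{\nn}{\mathbf n}
\newcommand{\oo}{\mathbf 0}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Failure of Resurgence and Borel Summability\\ for Singularly Perturbed Nonlinear ODEs}
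\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the formal solution of a singularly perturbed system of ODEs need not be resurgent in the small parameter, even if the system is polynomial and its linear part is diagonal and generically invertible.
For three equations with an explicit linear part, and for almost every choice of the remaining terms, the Borel transform meets a singularity on every ray of a whole arc of directions.
As a consequence, there are polynomial systems whose formal solution is Borel summable in no direction at all.
With two equations, endless analytic continuation already fails at a simple zero of an eigenvalue.
\end{abstract}

{\small
\noindent\textbf{Keywords:} exact WKB analysis, singular perturbation theory, nonlinear ODEs, Riccati equation, Borel resummation, parametric resurgence, Stokes curves

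\noindent\textbf{2020 MSC:} 34M60 (primary); 34E15, 34M30, 34M40, 40G10, 32U15
}

\tableofcontents

%=====================================================================
\section{Introduction}
%=====================================================================

Take a system of singularly perturbed ordinary differential equations
\begin{equation}\label{sys}
 \hbar\,\del_x y+\Lambda(x)\,y=P(x,y,\hbar),
\end{equation}
in which $\Lambda$ is a diagonal matrix of nonzero polynomials and $P$ is a polynomial of size $O(\hbar)+O(|y|^2)$.
It has exactly one formal solution $\hat y=O(\hbar)$.
The coefficients of this series are rational functions of $x$, and its Borel transform converges.
The exact WKB method rests on the fact that the corresponding series for a Riccati equation can be Borel resummed away from Stokes curves.
We ask whether this is a general property of singular perturbations: is $\hat y$ always resurgent, or at least Borel summable in some direction?
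Both questions have a negative answer.

\paragraph{Results.}
Our main result (Theorem~\ref{main}) concerns three equations with linear part $\Lambda=\diag(x^3,x^2,\mu x)$, where $\mu=e^{i/10}$.
Fix $x$ in a certain open sector.
For almost every $P$ of any given degree $d\ge5$, the Borel transform of $\hat y$ cannot be analytically continued along \emph{any} of the segments
\[
 \big[\,0,\ \tfrac12\mu x^2-s\,\big],\qquad 0\le s\le s_0 .
\]
It therefore has uncountably many singular points on its principal sheet, and its Stokes directions fill an arc.
Combining rotated copies gives a polynomial system whose formal solution is Borel summable in no direction, at every point of any prescribed compact subset of $\C^*$ (Corollary~\ref{nowhere}).
A milder failure occurs for two equations with $\Lambda=\diag(x,1)$.
Here, for almost every $P$, the Borel transform has infinitely many singular points in a bounded part of the principal sheet (Theorem~\ref{two}).

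The cause is that the eigenvalues vanish to different orders at the turning point $x=0$.
The $n$-th power of the first unknown resonates with the second unknown where $nx^3=x^2$.
This point $x=1/n$ gives rise to a Stokes curve whose action is shifted by $-1/(12n^3)$, and these curves accumulate at the turning point.
A Stokes curve of the third unknown which leaves the turning point can cross any number of them, and it collects one shift at each crossing.
The sums of the shifts are dense in an interval.

We do not analyse this cascade in the nonlinear system itself.
The Borel transform is an entire function of the coefficients of $P$, and potential theory then shows that a typical $P$ inherits the singularities of all Taylor coefficients with respect to $P$ (Proposition~\ref{dichotomy}).
For a model system these coefficients are iterated exponential integrals, and we compute the Stokes jumps that we need (Propositions~\ref{first} and~\ref{second}).

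\paragraph{Brief literature review.}
The exact WKB method goes back to Voros \cite{Voros}.
General Borel summability theorems for second-order linear equations were proved by Nemes \cite{Nemes1} and by Nikolaev \cite{N1}, the latter through his study of the Riccati equation \cite{N2}.
Nikolaev later established the resurgence of WKB solutions of Schr\"odinger equations \cite{N3}.
Nemes \cite{Nemes2} treated a class of higher-order linear equations whose characteristic roots have constant ratios.

For nonlinear equations, Gevrey bounds on formal solutions hold very generally \cite{CRSS}.
\'Ecalle \cite{Ec2} developed a theory of resurgence in the parameter for systems with constant eigenvalues.
Borel summability was studied by Kamimoto and Koike \cite{KK}, and recently for all six Painlev\'e equations in \cite{Six}.
Alameddine, Marchal, Nikolaev and Orantin \cite{AMNO} proved resurgence for the deformed Painlev\'e~I equation.
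The linearisation of a Painlev\'e equation has just two opposite eigenvalues.
When the ratios of eigenvalues vary, Stokes curves cross and generate new ones.
This was found by Berk, Nevins and Roberts \cite{BNR} for linear equations, and by Kawai, Koike, Nishikawa and Takei \cite{KKNT} for higher-order Painlev\'e equations.

Expansions in the independent variable behave differently from our examples.
At an irregular singular point, every formal power series solution of a nonlinear meromorphic system is multisummable \cite{Braaksma}; see also \cite{Ec1,Costin}.
Together with the results above, this makes it natural to expect a general summability theorem for \eqref{sys}.
We know of no earlier counterexample.
The ideas that we borrow are identified in Section~\ref{previous}.

%=====================================================================
\section{Setting}
%=====================================================================

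This section fixes the class of equations, introduces two model systems, and explains what it means for summability and resurgence to fail.

\subsection{Background Assumptions}

Let $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$, where the $\lambda_i$ are nonzero polynomials in $x$.
We call their zeros \emph{turning points}.
Let $\cP_d$ be the finite-dimensional vector space of $\C^r$-valued polynomials $P(x,y,\hbar)$ of total degree at most $d$ such that
\[
 P(x,0,0)=0\qquad\text{and}\qquad \del_yP(x,0,0)=0 .
\]
Throughout the paper,
\[
 \delta:=\tfrac1{10}\qquad\text{and}\qquad \mu:=e^{i\delta}.
\]
By the Hermite--Lindemann theorem, $\mu$ is transcendental.

\subsection{Examples}

\begin{example}[The three-equation model]\label{model4}
For $a,b\in\C$, consider
\begin{equation}\label{m4}
\begin{aligned}
 \hbar\del_xy_1+x^3y_1&=\hbar(1+ay_1)^2-ax^3y_1^2,\\
 \hbar\del_xy_2+x^2y_2&=\hbar y_1(1+by_2)^2-bx^2y_2^2,\\
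 \hbar\del_xy_3+\mu x\,y_3&=\hbar y_2 .
\end{aligned}
\end{equation}
These are two Riccati equations followed by a linear one, and the right-hand side lies in $\cP_5$.
The substitution $y_1=u/(1-au)$, $y_2=v/(1-bv)$, $y_3=w$ turns them into
\begin{equation}\label{m4lin}
 \hbar\del_xu+x^3u=\hbar,\qquad
 \hbar\del_xv+x^2v=\frac{\hbar u}{1-au},\qquad
 \hbar\del_xw+\mu x\,w=\frac{\hbar v}{1-bv}.
\end{equation}
\end{example}

\begin{example}[The two-equation model]\label{model2}
For $a\in\C$, consider
\begin{equation}\label{m2}
 \hbar\del_xy_1+xy_1=\hbar(1+ay_1)^2-axy_1^2,\qquad
 \hbar\del_xy_2+y_2=\hbar y_1 .
\end{equation}
The right-hand side lies in $\cP_3$.
With $y_1=u/(1-au)$, the first equation becomes $\hbar\del_xu+xu=\hbar$.
\end{example}

We handle the two models together by writing their first two eigenvalues as $x^{k-1}$ and $x^{k-2}$, with $k=4$ and $k=2$ respectively.

\subsection{Summability and Resurgence}\label{defs}

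Formal series carry a hat.
The Borel transform of $\hat f=\sum_{j\ge0}f^{(j)}(x)\hbar^j$ is
\[
 \Bor[\hat f](x,\xi):=\sum_{j\ge0}f^{(j+1)}(x)\,\frac{\xi^j}{j!}.
\]

\begin{defn}
A segment $[0,\xi_0]$ is \emph{obstructed} for $\hat f$ at $x$ if the germ $\Bor[\hat f](x,\cdot)$ has no analytic continuation to a neighbourhood of it.
A direction $\theta$ is \emph{obstructed} if some segment in that direction is.
A vector-valued germ continues when all of its components do.
\end{defn}

In an obstructed direction the series is not Borel summable.
By Nevanlinna's Theorem~\ref{nev}, no function on a disc $\{\Re(e^{i\theta}/\hbar)>R\}$ then has $\hat f$ as its uniform Gevrey expansion.
So exact solutions of the kind constructed in \cite{N1,N2} do not exist in that direction.

A germ is \emph{endlessly continuable} \cite{CNP} if, for each $L$, there is a finite set such that the germ continues along every path of length less than $L$ which avoids this set after leaving the origin.
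Other definitions of resurgence are more permissive \cite{Ec1}, but they still require singularities to be isolated.
We use only the following consequence.
If $\xi_0$ is the first singular point on a ray, then the continuation along the ray extends to a small disc about $\xi_0$, slit along the rest of the ray.
In that case the distance to the first singular point, as a function of the direction, has a strict local minimum at every obstructed direction.
A function on the circle has at most countably many strict local minima.
Hence \emph{a resurgent series has at most countably many obstructed directions}.

%=====================================================================
\section{Formal Solutions}
%=====================================================================

In this section we reduce the problem to the Taylor coefficients of the model solutions with respect to $a$ and $b$.

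\subsection{Dependence on the Nonlinear Terms}

Substituting $\hat y=\sum_{j\ge1}y^{(j)}\hbar^j$ into \eqref{sys} expresses $\Lambda y^{(j)}$ through earlier coefficients.
So the formal solution exists and is unique, and each $y^{(j)}$ is rational in $x$ and polynomial in $P$.
The point of the next lemma is that the domain of convergence does not shrink as $P$ grows.

\begin{lem}[Convergence of the Borel transform]\label{conv}
If $x_0$ is not a turning point, there is a neighbourhood $D$ of $(x_0,0)$ such that $\Bor[\hat y]$ is a holomorphic function of $(P,x,\xi)\in\cP_d\times D$.
\end{lem}

\begin{proof}
Put $y=\hbar(y^{(1)}+f)$, where $y^{(1)}=\Lambda^{-1}\del_\hbar P(x,0,0)$.
The system becomes
\[
 \hbar\del_xf+\Lambda f=\hbar\Lambda R(x,f,\hbar),
\]
where $R$ is polynomial in $(f,\hbar,P)$ and holomorphic in $x$ away from turning points.
Choose $\rho,C$ such that all $|\lambda_i|^{-1}\le C$ on the disc $|x-x_0|\le\rho$, and let $D:=\{|x-x_0|+C|\xi|<\rho\}$.
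Let $X_i^s$ be the flow of $-\lambda_i^{-1}\del_x$.
The Borel transform $F$ of $\hat f$ is the unique formal solution of
\[
 F_i(x,\xi)=R_i(X_i^{\xi}x,0,0)+\int_0^\xi \Bor\big[R_i(\cdot,\hat f,\hbar)\big](X_i^{\xi-s}x,s)\,ds .
\]
The integrand is a convolution polynomial in $F$.
For $(x,\xi)\in D$, the right-hand side involves only values of $F$ on $D$.

Let $P$ range over a bounded set.
Choose a polynomial $R^+(m,\hbar)$ with nonnegative coefficients which majorises every $R_i$ on the disc when all components of $f$ are replaced by $m$.
Multiply $R$ by a parameter $\epsilon$ and solve in powers of $\epsilon$.
By induction, the coefficient of $\epsilon^n$ in $F_i$ is holomorphic on $D$.
Its modulus is at most the Borel transform, evaluated at $|\xi|$, of the coefficient of $\epsilon^n$ in the solution of $m=\epsilon\hbar R^+(m,\hbar)$.
At $\epsilon=1$ this solution is a convergent series in $\hbar$ by the implicit function theorem, so its Borel transform is entire.
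The series for $F$ at $\epsilon=1$ therefore converges uniformly.
\end{proof}

\begin{prop}[Dichotomy]\label{dichotomy}
Let $F(p,\xi)$ be holomorphic on $\C^q\times\{|\xi|<\rho\}$, and fix a segment $[0,\xi_0]$.
Then one of the following holds.
\begin{enumerate}
\item[\textup{(1)}] The set of $p$ for which $F(p,\cdot)$ continues along the segment is pluripolar.
\item[\textup{(2)}] $F$ extends holomorphically to $\C^q\times\Xi$ for some convex neighbourhood $\Xi$ of the segment.
\end{enumerate}
\end{prop}

\begin{proof}
We use the facts collected in Theorem~\ref{psh}.
Suppose that (1) fails.
Then for some $\epsilon>0$, the set $E$ of $p$ for which $F(p,\cdot)$ extends to the $\epsilon$-neighbourhood of the segment is not pluripolar.

Assume that $F$ has been continued along the segment to $\C^q$ times a disc centred at a point $\xi_1$ of the segment.
Expand any component as $\sum F_j(p)(\xi-\xi_1)^j$.
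By the Cauchy inequalities, the functions $j^{-1}\log|F_j|$ are locally uniformly bounded above, and their upper limit is bounded above on all of $\C^q$.
The upper regularisation of this limit is therefore constant.
It agrees with the limit at some point of $E$, so the constant is at most $-\log\epsilon$.
By Hartogs' lemma, the expansion converges locally uniformly on $\C^q\times\{|\xi-\xi_1|<\epsilon\}$.
Starting from $\xi_1=0$, finitely many such steps reach any point of the segment.
\end{proof}

\subsection{The Model Systems}

Write $I_\lambda\hat g$ for the formal solution of $\hbar\del_xf+\lambda f=\hbar\hat g$.
For $n\ge1$ and for a tuple $\nn=(n_1,\dots,n_m)$ of positive integers, put
\[
 \hat u:=I_{x^{k-1}}1,\qquad
 \hat v_n:=I_{x^{k-2}}\big(\hat u^{\,n}\big),\qquad
 \hat w_\nn:=I_{\mu x}\big(\hat v_{n_1}\cdots\hat v_{n_m}\big).
\]
In the two-equation model, $\hat y_2=\sum_n a^{n-1}\hat v_n$.
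In the three-equation model, \eqref{m4lin} gives
\begin{equation}\label{taylor}
 \hat y_3=\sum_{1\le m\le N}a^{N-m}\,b^{m-1}\,\hat W_{m,N},
 \qquad\text{where}\qquad
 \hat W_{m,N}:=\sum_{n_1+\dots+n_m=N}\hat w_\nn .
\end{equation}

\begin{lem}[Moving the basepoint]\label{move}
Let $x_0\ne0$, and let $\Xi$ be a convex neighbourhood of a segment $[0,\xi_0]$.
There are a disc $B$ about $x_0$ and a convex neighbourhood $\Xi'$ of the segment with the following property.
If, for one of the model systems, $\Bor[\hat y](x_0,\cdot)$ extends to $\Xi$, then $\Bor[\hat y]$ extends holomorphically to $B\times\Xi'$.
If the first extension is entire in the parameters, so is the second.
\end{lem}

\begin{proof}
On a compact convex set containing $0$, the $n$-th convolution power of a function bounded by $C$ is bounded by $C^n|\xi|^{n-1}/(n-1)!$.
So substitution into a convergent power series preserves holomorphy of the Borel transform on convex domains, and we may pass freely between the unknowns $y_i$ and $u,v,w$.
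If $\hat f=I_\lambda\hat g$, then $(\del_x+\lambda\del_\xi)\Bor[\hat f]=\Bor[\hat g]$, and so
\[
 \Bor[\hat f](x,\xi)=\Bor[\hat f]\Big(x_0,\ \xi-\int_{x_0}^x\lambda\Big)
 +\int_{x_0}^x\Bor[\hat g]\Big(x',\ \xi-\int_{x'}^x\lambda\Big)\,dx' .
\]
Apply this formula to the equations one after another, shrinking $\Xi$ slightly each time.
\end{proof}

%=====================================================================
\section{WKB Geometry}
%=====================================================================

In this section we describe how Stokes jumps behave under products and integration.
The large parameter is called $t$ and ranges over $\HH:=\{\Re t>1\}$.
We write $f\approx e^{-tA}$ if $f(t)\sim Ct^{-\nu}e^{-tA}$ as $t\to+\infty$, for some $C\ne0$ and $\nu\in\R$.
We fix a subgroup $\cA\subset\C$ such that
\begin{equation}\label{generic}
 \cA\cap\R=\{0\}.
\end{equation}
Thus an element of $\cA$ is determined by its imaginary part.

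\subsection{Trajectories and Stokes Families}

A \emph{trajectory} of a nonconstant polynomial $\Phi$ is an arc on which $\Im\Phi$ is constant and whose interior contains no critical point.
It is oriented by increasing $\Re\Phi$.
A \emph{graph} is a closed semialgebraic subset of $\C$ of dimension at most one, divided into finitely many vertices and smooth edges, which may be unbounded.
The components of its complement are \emph{chambers}.

Let $S$ be a finite partially ordered set of \emph{states}, and attach to each state $\sigma$ a polynomial $\Phi_\sigma$, its \emph{phase}.
Let $M(t)$ be a holomorphic $S\times S$ matrix with $M_{\sigma\sigma}=1$ and with $M_{\sigma\rho}=0$ unless $\sigma\le\rho$.
We call $M$ \emph{admissible} on a nonempty set $Z\subset\C$ if, for every entry which is not identically zero, there is an $A\in\cA$ such that
\begin{equation}\label{adm}
 e^{tA}M_{\sigma\rho}(t)\ \text{ is bounded on }\HH
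 \qquad\text{and}\qquad
 A+\Phi_\rho-\Phi_\sigma\in\R_{\ge0}\ \text{ on }Z .
\end{equation}
By \eqref{generic} this $A$ is unique, and we call it the \emph{exponent} of the entry.
The matrices admissible on $Z$ form a group, and exponents add under multiplication.

\begin{defn}\label{family}
A \emph{Stokes family} consists of states and phases, a graph $\Gamma$, a vector $g=(g_\sigma)$ of functions on $(\C\setminus\Gamma)\times\HH$, and a matrix $M$ for each edge and each direction of crossing it.
We require the following.
\begin{enumerate}
\item[(F1)] On each chamber, $g$ is the restriction of a holomorphic function on $\C\times\HH$. Each \emph{amplitude} $e^{t\Phi_\sigma}g_\sigma$ is bounded on $(\C\setminus\Gamma)\times\HH$.
\item[(F2)] Each $M$ is admissible on its edge, and the values of $g$ before and after the crossing satisfy $g^+=Mg^-$. Opposite crossings have inverse matrices.
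\item[(F3)] The ordered product of the matrices around each vertex is the identity.
\end{enumerate}
\end{defn}

A graph can always be subdivided, or enlarged by edges carrying the identity matrix.
The tensor product of Stokes families is a Stokes family: the states are tuples with the product order, phases add, and functions and matrix entries multiply.
We can also \emph{twist} a family by a polynomial $\Psi$, which means multiplying all functions by $e^{-t\Psi}$ and adding $\Psi$ to all phases.

\begin{prop}[Integration of a Stokes family]\label{prim}
Take a Stokes family whose phases are nonconstant and have all their critical values in $\cA$.
Then there is a Stokes family $(h,1)$ with one additional state $*$, greater than all others and of phase $0$, such that $\del_xh_\sigma=g_\sigma$ and the matrices have the form
\[
 \begin{pmatrix}M&c\\0&1\end{pmatrix}.
\]
If $\sigma$ is maximal in $S$, then $h_\sigma(x)=-\int_x^\infty g_\sigma$, integrated along the trajectory of $\Phi_\sigma$.
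\end{prop}

The proof is in Appendix~\ref{pf-prim}.
By admissibility, an entry $c_\sigma$ can be nonzero only on trajectories of $\Phi_\sigma$.

\begin{example}[A simple critical point]\label{saddle}
Let $\sigma$ be maximal in $S$, let $g_\sigma=e^{-t\Phi_\sigma}$, and let $z$ be a simple critical point of $\Phi_\sigma$.
By \eqref{generic}, no trajectory joins two critical points, so the two trajectories which leave $z$ go to infinity.
Take a trajectory which ends at $z$.
Its neighbours on the two sides follow different outgoing trajectories.
So along its whole length, $\pm c_\sigma$ is the integral of $g_\sigma$ over the steepest descent contour through $z$.
Laplace's method gives $c_\sigma\approx e^{-t\Phi_\sigma(z)}$.
\end{example}

\subsection{Broken Lines}

We stay in the situation of Proposition~\ref{prim}.
A \emph{bend} at a point $z$ is a chain of states $\rho_0<\dots<\rho_s$ in $S$, with $s\ge1$, such that each $M_{\rho_{i-1}\rho_i}$ is nonzero for some crossing of an edge whose closure contains $z$.
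Its exponent is the sum of the exponents of these entries.

\begin{defn}
A \emph{broken line} from $(x,\sigma)$ is a path which starts at $x$ in the state $\sigma$, follows the trajectories of its current phase, changes state by finitely many bends, and ends at a critical point of its final phase.
Its \emph{exponent} is this critical value plus the exponents of all the bends.
\end{defn}

At a point $z$ of a broken line, let $\Phi$ be the current phase and let $A'$ be the exponent of the remaining part of the line.
Put
\begin{equation}\label{T}
 T:=A'-\Phi(z).
\end{equation}
Along trajectories $dT=-|\Phi'|\,|dz|$.
At a bend $T$ drops by a nonnegative real number, by \eqref{adm}.
At the end $T=0$.
Hence \emph{$T$ is real, nonnegative and nonincreasing}.
In particular, the exponent of any broken line from $(x,\sigma)$ is the element of $\cA$ with imaginary part $\Im\Phi_\sigma(x)$.

\begin{lem}[Every jump comes from a broken line]\label{trace}
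Let $z$ be a noncritical point of $\Phi_\sigma$.
Write $c_\sigma(z-)$ and $c_\sigma(z+)$ for the entries on the trajectory just before and just after $z$, crossed in the direction of increasing $\Im\Phi_\sigma$.
\begin{enumerate}
\item[\textup{(1)}] If $c_\sigma(z-)\ne c_\sigma(z+)$, there is a bend at $z$ from $\sigma$ to a state $\rho$ such that $c_\rho\ne0$ on some edge at $z$.
\item[\textup{(2)}] If $c_\sigma\ne0$ on an edge whose closure contains a point $x$, there is a broken line from $(x,\sigma)$. Its ex\-po\-nent is that of $c_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The $(\sigma,*)$ entry of the relation (F3) expresses $c_\sigma(z-)-c_\sigma(z+)$ as a sum of products $\pm M_{\sigma\rho_1}\cdots M_{\rho_{s-1}\rho_s}c_{\rho_s}$ with $s\ge1$.
This proves (1).

For (2), follow the trajectory forwards from $x$, and stop if it meets a critical point.
If $c_\sigma$ changes at $x$ or later, bend as in (1) and use descending induction on the state.
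Otherwise $c_\sigma\ne0$ on an edge along which $\Re\Phi_\sigma\to+\infty$.
This contradicts \eqref{adm}.
The two exponents agree because they have the same imaginary part.
\end{proof}

%=====================================================================
\section{Failure of Resurgence}
%=====================================================================

We now formulate the main results and prove them, leaving two computations to the appendix.

\subsection{The Main Theorems}

A pluripolar subset of $\C^q$ has Lebesgue measure zero, and it meets $\R^q$ in a set of measure zero in $\R^q$.
So the following statements apply to almost every complex $P$, and also to almost every real $P$.

\begin{thm}[\textbf{An arc of Stokes directions}]\label{main}
Let $\Lambda=\diag(x^3,x^2,\mu x)$, and let $K$ be a compact subset of the sector $\{x\neq0:\ \delta/2<\arg x<\delta\}$.
There is $s_0>0$ such that the segments
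\begin{equation}\label{segments}
 \big[\,0,\ \tfrac12\mu x^2-s\,\big],\qquad 0\le s\le s_0,
\end{equation}
are all obstructed for $\hat y$ at $x$ in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] for the system \eqref{sys}, for any given $x\in K$ and $d\ge5$, and for all $P$ outside a pluripolar subset of $\cP_d$;
\item[\textup{(2)}] for the model \eqref{m4}, for all $x\in K$ simultaneously, and for all $(a,b)$ outside a pluripolar subset of $\C^2$.
\end{enumerate}
In these cases $\hat y$ is not resurgent at $x$, and there is an open arc of directions in none of which it is Borel summable.
\end{thm}

\begin{cor}[\textbf{No direction of summability}]\label{nowhere}
For every compact set $K\subset\C^*$ there is a polynomial system \eqref{sys}, with $0$ as its only turning point, whose formal solution is Borel summable in no direction at any point of $K$.
\end{cor}

\begin{proof}
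Let $\hat y$ be a solution as in Theorem~\ref{main}(2), for a small closed disc $B$ in the sector.
The number $\mu x^2$ is not real on $B$.
After shrinking $B$, we therefore find one open arc of directions which is obstructed at every point of $B$.
Choose finitely many $\alpha_i\in\C^*$ such that the discs $\alpha_i^{-1}B$ cover $K$.
Choose finitely many $\beta_j$ of modulus one such that the rotations of the arc by $\beta_j^{-1}$ cover the circle.
Each series $\hat y(\alpha_ix,\beta_j\hbar)$ is the formal solution of a system of the form \eqref{sys}, and its Borel transform is $\beta_j\Bor[\hat y](\alpha_ix,\beta_j\xi)$.
Take the direct sum of these systems.
\end{proof}

\begin{thm}[\textbf{Accumulating singularities at a simple zero}]\label{two}
Let $\Lambda=\diag(x,1)$, let $d\ge3$, and fix $x\ne0$ with $0<\arg x<\pi/2$.
For all $P$ outside a pluripolar subset of $\cP_d$, the segment $[0,\,x-\frac1{2n}]$ is obstructed for $\hat y$ at $x$ for every sufficiently large integer $n$.
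In particular, $\Bor[\hat y](x,\cdot)$ is not endlessly continuable.
\end{thm}

\subsection{Exact Solutions for the Taylor Coefficients}

Fix a direction $\theta\in(0,\pi/2)$, and put
\[
 t:=\frac{e^{i\theta}}{\hbar},\qquad
 \phi:=e^{-i\theta}\frac{x^k}{k},\qquad
 \psi:=e^{-i\theta}\frac{x^{k-1}}{k-1},\qquad
 \chi:=e^{-i\theta}\frac{\mu x^2}{2}.
\]
The only nonzero critical point of $n\phi-\psi$ is $x=1/n$.
It is simple, and the critical value is
\[
 A_n:=-\frac{e^{-i\theta}}{k(k-1)\,n^{k-1}} .
\]
Let $\cA$ be generated by the $A_n$ and, when $k=4$, by the critical values of all $l\psi+J\phi-\chi$ with integers $l,J\ge0$.
This is $e^{-i\theta}$ times a fixed countable group.
So \eqref{generic} holds for all but countably many $\theta$, and we call these directions \emph{generic}.
For generic $\theta$ we construct three Stokes families.

\paragraph{The family of $u$.}
Integrate the single function $e^{t\phi}$, with phase $-\phi$, and twist by $\phi$.
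The result is a family $(u,e^{-t\phi})$ with $\del_xu+t\phi'u=1$.
The function $u$ jumps only across the \emph{rays} $\{\phi\ge0\}$.
The jump is $\kappa e^{-t\phi}$, where $\kappa$ is the integral of $e^{t\phi}$ between two adjacent sectors of decay.
Thus $\kappa$ is a nonzero multiple of $t^{-1/k}$.

\paragraph{The family $\cV_n$.}
The functions $u^{n-j}e^{-jt\phi}$, for $0\le j\le n$, form a Stokes family with phases $j\phi$.
Its matrices on the rays are $M_{j,j+i}=\binom{n-j}{i}\kappa^i$.
Twist by $-\psi$, integrate, and twist by $\psi$.
This gives a family $\cV_n$ with states $0<1<\dots<n<*$ and phases $0,\phi,\dots,n\phi,\psi$.
The function $v_n$ in the state $0$ satisfies $\del_xv_n+t\psi'v_n=u^n$.

\paragraph{The family of $w_\nn$.}
Let $k=4$.
Twist $\cV_{n_1}\otimes\dots\otimes\cV_{n_m}$ by $-\chi$.
The phases are now
\begin{equation}\label{phase}
 \Phi=l\psi+J\phi-\chi,
\end{equation}
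where $l$ is the number of factors in their state $*$, and $J$ is the sum of the states of the other factors.
Integrate this family, and put $w_\nn:=e^{-t\chi}h_\oo$, where $\oo=(0,\dots,0)$.
Then $\del_xw_\nn+t\chi'w_\nn=v_{n_1}\cdots v_{n_m}$.
We use the same function for all permutations of $\nn$, and define $W_{m,N}$ by the sum in \eqref{taylor}.

\medskip
By (F1), the functions $u$, $v_n$ and $w_\nn$ are bounded.
The next lemma, proved in Appendix~\ref{pf-jump}, relates their jumps to the Borel plane.

\begin{lem}[Jumps detect singularities]\label{jump}
Let $f$ be $v_n$ or $W_{m,N}$.
Let $x\ne0$ lie on an edge of its graph, and let $f^\pm$ be the values from the two sides.
If $\Bor[\hat f]$ extends holomorphically to a neighbourhood of $\{x\}\times[0,Le^{i\theta}]$, then
\[
 f^+(x,t)-f^-(x,t)=O(e^{-Lt})\qquad\text{as }t\to+\infty .
\]
\end{lem}

\subsection{The Stokes Jumps}

We need the jumps only in the sector
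\[
 \Omega:=\Big\{x\ne0:\ \frac{\theta}{k}<\arg x<\frac{\theta}{k-1}\Big\}.
\]
Its lower side is one of the rays, and no ray meets its interior.
The \emph{height} $\eta:=-\Im\psi$ is positive on $\Omega$.
Define the curves
\[
 \ell_n:=\{x\in\Omega:\ \eta(x)=\Im A_n\}.
\]

\begin{prop}[The jumps of $v_n$]\label{first}
Let $\theta$ be generic. The family $\cV_n$ has the following properties.
\begin{enumerate}
\item[\textup{(1)}] An entry $(j,j')$ with $j<j'\le n$ vanishes off the rays and has exponent $0$. The exponent of an entry $(j,*)$ is one of $0,A_1,\dots,A_n$.
\item[\textup{(2)}] Along $\ell_n$, the entry $(0,*)$ is a single function $\gamma_n(t)\approx e^{-tA_n}$.
\end{enumerate}
\end{prop}

\begin{prop}[The jumps of $W_{m,N}$]\label{second}
Let $k=4$.
For every compact $\Theta\subset(2\delta,3\delta)$ and every $\eta_0>0$, there is a number $p_0$ with the following property.
Let $\theta\in\Theta$ be generic, and let $p_1,\dots,p_m$ be primes with $p_1\ge p_0$ and $p_{i+1}\ge2p_i$.
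Put
\[
 N:=\sum_ip_i\qquad\text{and}\qquad A:=\sum_iA_{p_i}.
\]
Then at all but finitely many points $x\in\Omega$ with $\eta(x)\ge\eta_0$ and $\Im(\chi(x)+A)=0$,
\[
 W^+_{m,N}(x,t)-W^-_{m,N}(x,t)\approx e^{-t(\chi(x)+A)} .
\]
\end{prop}

These propositions are proved in Appendices~\ref{pf-first} and~\ref{pf-second}.
It is essential that $p_0$ does not depend on $m$.
Primes are used only to rule out cancellation.
The next lemma shows that they give enough exponents.

\begin{lem}\label{dense}
For every $p_0$ there is $r_0>0$ such that each $r\in(0,r_0)$ is a limit of sums $\sum_{i=1}^mp_i^{-3}$ over primes with $p_1\ge p_0$ and $p_{i+1}\ge2p_i$.
\end{lem}

\begin{proof}
Let $p$ be the least prime with $p^{-3}<r$, and let $p'$ be the preceding prime.
The ratio of consecutive primes tends to $1$.
So if $r_0$ is small, then $p\ge p_0$ and
\[
 0<r-p^{-3}\le p'^{\,-3}-p^{-3}\le(2p)^{-3}.
\]
Repeat with $r-p^{-3}$ in place of $r$.
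The next prime chosen exceeds $2p$, and the remainders tend to zero.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K'$ be a compact neighbourhood of $K$ in the sector.
For $x\in K'$, the direction $\theta=\arg(\mu x^2)$ lies in $(2\delta,3\delta)$.
Moreover, $\arg x=(\theta-\delta)/2$ lies strictly between $\theta/4$ and $\theta/3$.
By compactness, there are $s_0,\eta_0>0$ and a compact $\Theta\subset(2\delta,3\delta)$ such that
\begin{equation}\label{unif}
 \theta:=\arg\big(\tfrac12\mu x^2-s\big)\in\Theta,\qquad x\in\Omega,\qquad \eta(x)\ge\eta_0
\end{equation}
for all $s\in[0,s_0]$ and all $x$ near $K'$.
Take $p_0$ from Proposition~\ref{second} and $r_0$ from Lemma~\ref{dense}, and decrease $s_0$ so that $12s_0\le r_0$.

Fix $x_0\in K'$ and $s\in(0,s_0)$, and put $\xi_0:=\frac12\mu x_0^2-s$.
By Lemma~\ref{conv}, Proposition~\ref{dichotomy} applies to $\Bor[\hat y](x_0,\cdot)$, with either $\cP_d$ or the $(a,b)$-plane as the parameter space.
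We claim that its second alternative is impossible.
The model depends polynomially on $(a,b)$, so it suffices to treat the $(a,b)$-plane.

Suppose that the second alternative holds.
By Lemma~\ref{move} and \eqref{taylor}, all the functions $\Bor[\hat W_{m,N}]$ extend to one and the same domain $B\times\Xi'$, where $\Xi'$ is a convex open neighbourhood of $[0,\xi_0]$.
By Lemma~\ref{dense}, we can choose primes as in Proposition~\ref{second} such that $s':=\sum_i1/(12p_i^3)$ lies in $(0,s_0)$ and $\frac12\mu x_0^2-s'\in\Xi'$.
The map $x\mapsto\frac12\mu x^2$ is open.
Hence there are a generic $\theta$ and an arc of points $x\in B$, close to $x_0$, for which
\[
 \tfrac12\mu x^2-s'=\tau e^{i\theta}\in\Xi'\qquad\text{with }\tau=\tau(x)>0 .
\]
Here $\tau=\chi(x)+A$.
By \eqref{unif} and Proposition~\ref{second}, the jump of $W_{m,N}$ at some such point $x$ is $\approx e^{-t\tau}$.
On the other hand, $\Xi'$ contains $[0,Le^{i\theta}]$ for some $L>\tau$.
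So the jump is $O(e^{-Lt})$ by Lemma~\ref{jump}.
This contradiction proves the claim.

Thus, for each pair $(x_0,s)$, the segment is obstructed for all parameters outside a pluripolar set.
Discard the union of these sets over a countable dense set of $s$ in case (1), or of $(x_0,s)\in K'\times(0,s_0)$ in case (2).
The set of unobstructed $s$ is open.
For the model, the set of unobstructed pairs $(x,s)$ is also open, by Lemma~\ref{move}.
So all the segments \eqref{segments} are obstructed.
Their directions fill an arc because $\mu x^2$ is not real, and the last assertion follows from Section~\ref{defs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Take $k=2$, and call the given point $x_0$.
For large $n$, the direction $\theta=\arg(x_0-\frac1{2n})$ satisfies $\theta/2<\arg x_0<\theta<\pi/2$.
Suppose that the second alternative of Proposition~\ref{dichotomy} holds for $[0,x_0-\frac1{2n}]$.
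Restrict to the model \eqref{m2}.
By Lemma~\ref{move}, $\Bor[\hat v_n]$ extends to a domain $B\times\Xi'$ as above.
Choose a generic $\theta$ and a point $x$ near $x_0$, not a vertex, with $x-\frac1{2n}=\tau e^{i\theta}\in\Xi'$.
Then $x\in\ell_n$, so by Proposition~\ref{first} the jump of $v_n$ at $x$ is $\gamma_ne^{-t\psi(x)}\approx e^{-t\tau}$.
This contradicts Lemma~\ref{jump}.
So each large $n$ has a pluripolar exceptional set, and we discard their union.
The obstructed segments have bounded lengths and distinct directions, so a finite set cannot meet them all away from the origin.
\end{proof}

\subsection{Relation to Previous Work}\label{previous}

\begin{rem}[\textbf{Existence theorems for the Riccati equation}]
Theorem~\ref{main} is consistent with \cite{N1,N2}, although each equation in \eqref{m4} is of Riccati type.
Those results require the coefficients to have uniform Gevrey asymptotics along an entire trajectory.
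In \eqref{m4} the coefficients of one equation involve the solution of the previous one, and trajectories cross the Stokes curves of that solution.
Note that for fixed $x\ne0$ and all but finitely many $\theta$, the trajectories of $\phi,\psi,\chi$ through $x$ are complete and avoid the turning point.
For a system, completeness of the trajectories is therefore far from sufficient for Borel summability.
\end{rem}

\begin{rem}[\textbf{Origins of the method}]
Proposition~\ref{prim} is a triangular instance of the rule by which crossing Stokes curves generate new ones \cite{BNR,GMN}.
Its construction follows the exact steepest descent method of Aoki, Kawai and Takei \cite{AKT}.
The notion of a broken line is adapted from Gross \cite{Gross}.
Proposition~\ref{dichotomy} is a classical argument of Hartogs type.
The strategy of passing from Taylor coefficients to typical parameters by potential theory follows P\'erez-Marco's work on Birkhoff normal forms \cite{PM}.
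For linear equations, Kuwagaki \cite{Kuwagaki} constructs Stokes graphs using a finiteness property for Stokes trees of bounded mass.
Propositions~\ref{first} and~\ref{second} show that the nonlinear analogue of this property is false.
\end{rem}

\begin{rem}[\textbf{What is not proved}]
We do not identify the exceptional pluripolar sets.
We show that each segment \eqref{segments} contains a singular point, but not that this point is its endpoint.
The turning point in Theorem~\ref{main} is degenerate.
We do not know whether an arc of Stokes directions can occur when all turning points are simple, or for the Painlev\'e hierarchies.
\end{rem}

\appendix
%=====================================================================
\section{Two Classical Results}
%=====================================================================

\begin{thm}[Nevanlinna; see \cite{Sokal}]\label{nev}
Let $f$ be holomorphic on a halfplane $\Re t>R>0$.
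Suppose that there is a constant $C$ such that, throughout the halfplane and for all $N\ge0$,
\[
 \Big|f(t)-\sum_{j<N}f_jt^{-j}\Big|\le C^{N+1}N!\,|t|^{-N}.
\]
Then $F(\tau)=\sum_jf_{j+1}\tau^j/j!$ continues to a neighbourhood of $\R_{\ge0}$ with at most exponential growth, and $f(t)=f_0+\int_0^\infty e^{-t\tau}F(\tau)\,d\tau$ for large $\Re t$.
\end{thm}

\begin{thm}[see \cite{BT,Klimek}]\label{psh}
Let $u_j$ be plurisubharmonic functions on $\C^q$, possibly identically $-\infty$, which are locally uniformly bounded above.
Let $u=\limsup u_j$, and let $u^*$ be its upper semicontinuous regularisation.
\begin{enumerate}
\item[\textup{(1)}] The function $u^*$ is plurisubharmonic or identically $-\infty$. If it is bounded above, it is constant.
\item[\textup{(2)}] We have $u=u^*$ outside a pluripolar set. Countable unions of pluripolar sets are pluripolar.
\item[\textup{(3)}] \textup{(Hartogs' lemma.)} If $u\le c$, then $\limsup_j\max_Ku_j\le c$ for every compact set $K$.
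\end{enumerate}
\end{thm}

%=====================================================================
\section{Proofs}
%=====================================================================

\subsection{Proposition~\ref{prim}: Integration of a Stokes Family}\label{pf-prim}

\begin{proof}
We add the states one at a time, from the top of the partial order downwards.
Suppose that the family has been constructed for an upward closed set of states containing all $\rho>\sigma$.
We construct $h_\sigma$ and $c_\sigma$. Write $\Phi:=\Phi_\sigma$.

\textsc{1. The graph.}
Make the critical points of $\Phi$ into vertices.
Subdivide the graph so that on each edge $\Im\Phi$ is either constant or has nonvanishing derivative, and call edges of the second kind \emph{transverse}.
Call a real number \emph{exceptional} if it is the value of $\Im\Phi$ at a vertex or its limit along an unbounded edge.
There are finitely many such numbers, and we add their level sets to the graph.

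Each component of the complement of these level sets is mapped biholomorphically by $\Phi$ onto a horizontal strip, possibly of infinite width.
The transverse edges in it are disjoint and cross the strip from side to side.
They cut it into finitely many chambers, which all trajectories in the strip visit in the same order.

\textsc{2. The primitive.}
In the last chamber of each strip, put $h_\sigma(x):=-\int_x^\infty g_\sigma$, integrated along the trajectory.
Define $h_\sigma$ successively on the preceding chambers by the rule
\[
 h^+_\sigma=\sum_{\rho\in S}M_{\sigma\rho}h^-_\rho ,
\]
where $M$ is the matrix for crossing the edge backwards.
So $c_\sigma=0$ for this crossing.
The enlarged matrix is then admissible, and we assign its inverse to the opposite crossing.
By (F2), $\del_xh_\sigma=g_\sigma$ on every chamber, and so $h_\sigma$ extends from each chamber to an entire function of $x$.

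We check convergence and boundedness.
Let $\Delta$ be the set of critical values of $\Phi$, and let $d$ be its degree.
Then
\[
 |\Phi'|\ge C^{-1}\min\big(1,\dist(\Phi,\Delta)\big)^{1-1/d}.
\]
Parametrise the trajectory from $x$ by $\tau=\Phi(x')-\Phi(x)\ge0$.
Since $1-1/d<1$, the integral $\int e^{-\tau}|dx'|=\int e^{-\tau}|\Phi'|^{-1}d\tau$ is bounded uniformly in $x$.
The amplitude $e^{t\Phi}h_\sigma$ at $x$ equals
\[
 -\int e^{-t\tau}\big(e^{t\Phi}g_\sigma\big)(x')\,dx'
\]
plus a bounded number of terms of the form $\pm e^{-t\tau}e^{t\Phi}M_{\sigma\rho}h_\rho$ with $\rho>\sigma$, evaluated at the crossings.
Each of these terms is bounded by \eqref{adm} and the induction hypothesis.
This proves (F1).

\textsc{3. The remaining edges.}
On an edge $e$ in an exceptional level set, define
\[
 c_\sigma:=h^+_\sigma-\sum_{\rho\in S}M_{\sigma\rho}h^-_\rho .
\]
By (F2) this does not depend on $x$.
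By Step~2, $e^{t\Phi(x)}c_\sigma(t)$ is bounded on $e\times\HH$.
The product of the enlarged matrices around a vertex has the form $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and fixes $(h,1)$.
So it is the identity, which is (F3).

It remains to show that $c_\sigma$ is admissible.
We treat the edges in each level set in decreasing order of $\Re\Phi$.
If $\Re\Phi\to+\infty$ along $e$, the bound just noted forces $c_\sigma=0$.
If $e$ ends at a critical point $z$, the same bound shows that $A=\Phi(z)\in\cA$ is an exponent.
Otherwise $e$ ends at a noncritical vertex $z$.
The other edges at $z$ are transverse, except for one which has already been treated.
Their matrices are admissible on $\{z\}$, and by (F3) so is the matrix of $e$.
Thus $c_\sigma$ is zero or has an exponent $A$ with $A-\Phi(z)\ge0$.
Then $A-\Phi\ge0$ on all of $e$.
\end{proof}

\subsection{Lemma~\ref{jump}: Jumps Detect Singularities}\label{pf-jump}

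\begin{proof}
\textsc{1. The functions are Borel sums.}
Take a small disc in a chamber, away from the origin.
Suppose that $H$ is bounded on its product with $\HH$ and satisfies $\del_xH+t\Psi'H=G$, where $\Psi$ is $\phi$, $\psi$ or $\chi$.
Suppose also that $G$ satisfies the estimates of Theorem~\ref{nev} uniformly on the disc.
Use $\Psi$ as a coordinate, and put $G_1:=G/\Psi'$.
Iterating the identity $H=t^{-1}(G_1-\del_\Psi H)$ gives
\[
 H=\sum_{j<N}t^{-j-1}(-\del_\Psi)^jG_1+t^{-N}(-\del_\Psi)^NH .
\]
Expand $G_1$ in the $j$-th term with a remainder of order $N-j-1$.
By the Cauchy inequalities and $j!\,(N-j-1)!\le N!$, the function $H$ satisfies estimates of the same kind on a smaller disc, and its expansion is the formal solution.
We apply this in turn to $u$, $v_n$ and $w_\nn$.
By Theorem~\ref{nev}, at each point off the graph, $f$ is the Laplace transform of $F(x,\tau):=e^{i\theta}\Bor[\hat f](x,\tau e^{i\theta})$.

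\textsc{2. Approaching the edge.}
For $x'$ near $x$ and off the graph, put
\[
 D(x',t):=e^{Lt}\Big(f(x',t)-\int_0^Le^{-t\tau}F(x',\tau)\,d\tau\Big).
\]
For fixed $x'$, this is bounded for large $\Re t$ by Step~1, and it is bounded on vertical strips in $\HH$ because $f$ is bounded.
On the line $\Re t=2$ it has a bound independent of $x'$, by the hypothesis on $\Bor[\hat f]$.
By the Phragm\'en--Lindel\"of principle, that bound holds for all $\Re t\ge2$.
Let $x'\to x$ from the two sides and subtract.
\end{proof}

\subsection{Proposition~\ref{first}: The Jumps of $v_n$}\label{pf-first}

\begin{proof}
Twisting does not change the matrices.
So we work with the phases $\Phi_j=j\phi-\psi$, and write $c_j$ for the entry $(j,*)$.
All bends lie on the rays and have exponent $0$.
Hence (1) follows from Lemma~\ref{trace}(2). We prove (2).

\textsc{1. The crossing point.}
On the rays we have $\arg x=(\theta+2\pi r)/k$ with $0\le r<k$, and $\arg\psi\equiv-\arg x$.
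If $A_n+\psi\in\R_{\ge0}$, then $\psi\ne0$ and $\arg\psi\in[-\theta,0)$.
Since $\theta<\pi/2$ and $k\le4$, on the rays this forces $r=0$.
So there is exactly one point $z$ on the rays with $A_n+\psi(z)\ge0$.
It is the endpoint of $\ell_n$ on the lower side of $\Omega$, and $\ell_n$ is the part before $z$ of the trajectory of $\Phi_0$ through $z$.
Since $\phi\ge0$ on the rays, we obtain for every $j$:
\begin{equation}\label{onlyz}
 \text{a point of the rays at which } A_n-\Phi_j\ge0 \text{ must be } z .
\end{equation}

\textsc{2. The state $n$.}
Two trajectories of $\Phi_n$ end at the critical point $1/n$, and $A_n-\Phi_n\ge0$ on them.
By \eqref{generic}, both come from infinity.
The $k$ preimages of a large negative number lie in different sectors between the rays, so the two trajectories come from different sectors.
One of them must therefore meet the rays, and by \eqref{onlyz} it does so at $z$.
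Example~\ref{saddle} gives $c_n(z+)\approx e^{-tA_n}$.

\textsc{3. The states $j<n$.}
We claim that $c_j(z+)=0$.
Otherwise there is a broken line which starts in the state $j$ just after $z$.
Its exponent is $A_n$, because $\Im\Phi_j(z)=\Im A_n$.
This is not a critical value of $\Phi_j$, so the line must bend.
By \eqref{T} and \eqref{onlyz}, its first bend is at $z$.
This is impossible, because $\Re\Phi_j$ increases along the trajectory.

\textsc{4. The state $0$.}
Along the ray through $z$, all the functions $\Im\Phi_j$ are equal to $\eta$, whose derivative there is nonzero.
So the trajectories of all the $\Phi_j$ cross the ray at $z$ transversally and from the same side.
The relation (F3) at $z$ therefore reads $c(z-)=Mc(z+)$, where $M$ is one of the two matrices on the ray.
By Steps~2 and~3,
\[
 c_0(z-)=(\pm\kappa)^nc_n(z+)\approx e^{-tA_n}.
\]
There are no bends in $\Omega$, so $c_0$ is constant along $\ell_n$ by Lemma~\ref{trace}(1).
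\end{proof}

\subsection{Proposition~\ref{second}: The Jumps of $W_{m,N}$}\label{pf-second}

We need an inequality which is uniform over the phases \eqref{phase}.

\begin{lem}\label{nonchar}
If $\Phi=l\psi+J\phi-\chi$ with $l,J\ge0$, then $4|\Phi|+|x\Phi'|\ge\frac14|x|^2$.
\end{lem}

\begin{proof}
We have $4\Phi-x\Phi'=l\psi-2\chi$ and $x\Phi'-3\Phi=J\phi+\chi$.
Since $|\chi|=\frac12|x|^2$, it suffices to show that one of these has modulus at least $\frac12|\chi|$.
If the first does not, then $|l\psi/\chi-2|<\frac12$, so $|\arg(\psi/\chi)|<\arcsin\frac14$.
Now $\phi/\chi=\frac98\mu(\psi/\chi)^2$, so $\Re(\phi/\chi)>0$.
Hence $|J\phi+\chi|\ge|\chi|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{second}]
Fix a tuple $\nn$ with sum $N$.
Add the curve $\Im(\chi+A)=0$ to the graph, and let $x$ be a point as in the statement which is not a vertex.
We study the broken lines from $(x,\oo)$.
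They all have exponent $A$, since $\Im\Phi_\oo(x)=\Im A$.
The letter $C$ denotes constants which depend only on $\Theta$.
We take $p_0$ so large that $\Im A_{p_1}<\eta_0$, and we increase it a fixed number of times below.

\textsc{1. The exponent determines the factors.}
Suppose that a broken line from $(x,\oo)$ exists.
By Proposition~\ref{first}(1), the exponents of its bends are rational multiples of $e^{-i\theta}$.
So is $A$, and hence so is the final critical value.
A nonzero critical point $z$ of \eqref{phase} satisfies $lz+Jz^2=\mu$.
Thus $(l,J)\ne(0,0)$ and $z$ is transcendental, and so is
\[
 e^{i\theta}\Phi(z)=-\tfrac16lz^3-\tfrac14Jz^4 .
\]
The line therefore ends at the origin, where the critical value is $0$.

Each factor enters its state $*$ at most once.
If the $i$-th factor does so with a nonzero exponent, write this exponent as $A_{k_i}$, where $k_i\le n_i$.
Then $\sum k_i^{-3}=\sum p_i^{-3}$.
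Comparing denominators, each of the primes divides some $k_i$.
A positive integer is at least the sum of its distinct prime divisors, with equality only if it is prime.
So $N\le\sum k_i\le\sum n_i=N$, and equality shows that $k_i=n_i$ for every $i$ and that $\nn$ is a permutation of $(p_1,\dots,p_m)$.

For all other tuples, $c_\oo=0$ at $x$ by Lemma~\ref{trace}(2).
From now on $\nn=(p_1,\dots,p_m)$.
On every broken line from $(x,\oo)$, the $i$-th factor enters its state $*$, and does so with exponent $A_{p_i}$.

\textsc{2. Paths in the sector.}
For $z\in\overline\Omega\setminus\{0\}$ we have $\arg z\le\theta/3<\delta$, and so
\begin{equation}\label{transv}
 \Im\big(\chi'/\psi'\big)=\Im(\mu/z)>0 .
\end{equation}
Thus $\Phi=l\psi-\chi$ has no critical point there.
Also $\Im(d\psi/d\Phi)>0$, so the height $\eta$ strictly decreases along the trajectories of $\Phi$.

Consider a path which starts at $x$ with $l=0$, lies in $\Omega$ except perhaps for its endpoint, and follows the trajectories of $l\psi-\chi$.
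When it meets a curve $\ell_{p_i}$, it may \emph{use} the index $i$, and then $l$ increases by one.
At a point $z$ of the path, let $I$ be the set of unused indices, and put $A_I:=\sum_{i\in I}A_{p_i}$.
The identity $\Im(A_I-\Phi)=0$ holds at $x$ and is preserved along the path.
It reads
\begin{equation}\label{level}
 -\Im\chi(z)=\Im A_I+l\,\eta(z)\ \ge0 .
\end{equation}
So the path stays in the smaller sector $\theta/4\le\arg z\le(\theta-\delta)/2$.
There $\eta(z)\ge|z|^3/C$, because $\theta<3\delta$.
In particular, the path stays in a bounded set.

If $l\ge1$, then $\eta(z)\le\Im A_{p_l}$, and so $l|z|\le Cl/p_l\le C/p_1$.
Thus in all cases $l|\psi|\le(C/p_1)|\chi|$.
Suppose that the path reaches $\del\Omega$ at $z$.
This point lies on the closed lower side, where $|\chi|\le-C\Im\chi$ because $\theta>2\delta$.
For large $p_0$, the term $l\eta$ in \eqref{level} can be absorbed, and we obtain
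\begin{equation}\label{exit}
 |z|^2+l|\psi(z)|\le C|A_I| .
\end{equation}
Note also that $|A_I|\le q^{-3}$ if $q$ is the least prime with index in $I$.

\textsc{3. One broken line exists.}
Take the path which uses the indices $1,\dots,m$ in turn, each at the moment when it meets $\ell_{p_i}$.
It is bounded and meets no critical point in $\Omega$, so it reaches $\del\Omega$ at some point $z$.
If $l<m$ at that time, then $\eta(z)\ge\Im A_q$ with $q=p_{l+1}$.
This gives $|z|\ge1/(Cq)$, whereas \eqref{exit} gives $|z|\le Cq^{-3/2}$.
For large $p_0$ this is a contradiction.
So $l=m$, and then $z=0$ by \eqref{exit}.

By Proposition~\ref{first}(2), this path is a broken line.
Call its bends $z_1,\dots,z_m$ and its states $\oo=\sigma_0<\dots<\sigma_m$.
In the state $\sigma_l$, the first $l$ factors are in $*$ and the others are in $0$.

\textsc{4. There is no other.}
Take any broken line from $(x,\oo)$.
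It ends at $0\in\del\Omega$, so it has a first point $z$ on $\del\Omega$.
By Step~1 and Proposition~\ref{first}(1), its part before $z$ is a path of the kind considered in Step~2.
Suppose that $I\ne\emptyset$ on arrival at $z$, and let $q$ be the least prime with index in $I$.

By \eqref{exit}, both $|z|^2$ and the quantity $T$ of \eqref{T} are at most $Cq^{-3}$ at this point.
On the rest of the line, $T$ does not increase and the remaining exponent has modulus at most $q^{-3}$.
Therefore, on the rest of the line,
\[
 |\Phi|\le Cq^{-3}\qquad\text{and}\qquad\int|\Phi'|\,|dz'|\le Cq^{-3}.
\]
By Lemma~\ref{nonchar}, $|\Phi'(z')|\ge|z'|/8$ wherever $|z'|^2\ge32Cq^{-3}$.
At such points $d|z'|^2\le16|\Phi'|\,|dz'|$.
With a larger $C$, it follows that
\begin{equation}\label{trapped}
 |z'|\le Cq^{-3/2}\qquad\text{on the rest of the line.}
\end{equation}
However, the factor $\cV_q$ must still pass from some state $j\le q$ to $*$ with exponent $A_q$.
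At the point $z'$ where it does, $A_q+\psi-j\phi$ is real by \eqref{adm}.
Hence
\[
 \tfrac13|z'|^3+\tfrac14q|z'|^4\ \ge\ \Im A_q=\frac{\sin\theta}{12q^3},
\]
and so $|z'|\ge1/(Cq)$.
For large $p_0$ this contradicts \eqref{trapped}.

So the line uses every index while inside $\Omega$.
Its height is decreasing, so it meets each $\ell_{p_i}$ only once.
It is therefore the line of Step~3.

\textsc{5. The coefficient.}
Let $c_l$ be the entry $c_{\sigma_l}$ along the piece of this line which has state $\sigma_l$.
It is constant along the piece, since otherwise Lemma~\ref{trace} would produce a second broken line from $(x,\oo)$.
The state $\sigma_m$ is maximal, its function is $e^{-t(m\psi-\chi)}$, and the origin is a simple critical point of its phase.
So $c_m\approx1$ by Example~\ref{saddle}.

Now consider the bend $z_l$, and write $\sigma:=\sigma_{l-1}$ and $\rho:=\sigma_l$.
Uniqueness of the broken line and Lemma~\ref{trace} give three facts:
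\begin{itemize}
\item $c_\sigma(z_l+)=0$;
\item $c_\rho(z_l-)=c_\rho(z_l+)$;
\item if $\rho'\ne\rho$ can be reached from $\sigma$ by a bend at $z_l$, then $c_{\rho'}=0$ on all edges at $z_l$.
\end{itemize}
Moreover, a bend from $\sigma$ to $\rho$ at $z_l$ has no intermediate state, because $z_l$ is not on a ray.
It follows that the relation (F3) at $z_l$ holds for the $3\times3$ submatrices indexed by $(\sigma,\rho,*)$.

In terms of matrix units, these submatrices are $1\pm\gamma_{p_l}E_{12}$ on both halves of $\ell_{p_l}$, and $1\pm c_lE_{23}$ on both halves of the trajectory of $\Phi_\rho$.
On the incoming half of the trajectory of $\Phi_\sigma$ the submatrix is $1\pm c_{l-1}E_{13}$, and on all other edges it is the identity.
The three curves are pairwise transverse by \eqref{transv}.
The first two contribute a commutator, and $E_{13}$ commutes with $E_{12}$ and $E_{23}$.
So $c_{l-1}=\pm\gamma_{p_l}c_l$, and therefore
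\[
 c_\oo=\pm\gamma_{p_1}\cdots\gamma_{p_m}\,c_m\approx e^{-tA}\qquad\text{at }x.
\]

Finally, inside $\Omega$ the matrices of the tensor product differ from the identity only on level curves of $\eta$.
These are transverse to the edge through $x$.
So for every tuple $\nn$, the jump of $w_\nn$ at $x$ is $c_\oo e^{-t\chi(x)}$.
By Step~1, only the $m!$ permutations of $(p_1,\dots,p_m)$ contribute to the jump of $W_{m,N}$, and they contribute equally.
\end{proof}

\end{document}
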